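\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\TV}{\operatorname{TV}}

\begin{document}
\title[Hypersonic similarity for axisymmetric flow]{Hypersonic Similarity for Three-Dimensional Axisymmetric Potential Flow with Arbitrarily Large Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the hypersonic small-disturbance limit for three-dimensional steady potential flow past a body of revolution, with no smallness assumption on the scaled body. The adiabatic exponent is any $\gamma\in(1,3)$, the similarity parameter is any $K>0$, and behind a conical nose the slope of the body may have arbitrarily large total variation. For small slenderness we construct entropy solutions along the whole body, with uniform $BV$ bounds. They may contain strong shocks and cavities. Along subsequences, the scaled flow, surface pressure and drag converge to those of a solution of the cylindrical piston problem. The main tool is a Glimm-type functional weighted by the velocity potential and the stream function of the flow itself. These weights obey a maximum principle, and they absorb the quadratic growth caused by the geometric source.
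\end{abstract}
\maketitle

\section{Introduction and main result}

Hypersonic flows, those with Mach number above about five, obey a scaling law that is basic to the design and testing of slender vehicles. Let $\tau$ be the slenderness ratio of a body, $M_\infty$ the Mach number of the incoming flow, and
\[
K=M_\infty\tau .
\]
The hypersonic similarity law says that, for fixed $K$ and small $\tau$, the scaled flow is governed by a problem that does not contain $\tau$. Tsien \cite{Ts} derived it for two classes of irrotational flows, planar and axisymmetric. Hayes \cite{Ha} identified the limit as an unsteady piston problem; see also Van Dyke \cite{VD}. Kuang, Xiang and Zhang \cite{KXZ} gave the first proof in the planar case. They treated a straight wedge, under a bound on the product of $\gamma-1+\tau^2$ and the total variation of the data. This paper treats Tsien's second class, and needs no such condition.

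The problem is set up as follows. Fix $1<\gamma<3$ and put
\[
\theta=\frac{\gamma-1}{2}\in(0,1),\qquad \nu=\frac1\theta>1 .
\]
Let $y$ be the distance to the $x$-axis. Outside the body $\{y\le\tau b(x)\}$, the density $\varrho$, the velocity $(u_1,u_2)$ and the speed $q$ satisfy
\[
\partial_x(y\varrho u_1)+\partial_y(y\varrho u_2)=0,\qquad \partial_xu_2-\partial_yu_1=0,\qquad q^2+\varrho^{\gamma-1}/\theta=1 .
\]
The limit speed is normalized to $1$. As usual, the velocity is also defined in a cavity, where $q=1$. We assume:
\begin{itemize}
\item[(H)] $b$ is Lipschitz on $[0,X]$, $b'\in BV(0,X)$, $b>0$ on $(0,X]$, and $b(x)=b_0x$ on $[0,x_0]$ for some $b_0>0$ and $0<x_0<X<\infty$.
\end{itemize}

Introduce the scaled radius $r$, flow angle $v$ and sound speed $c$ by
\[
y=\tau r,\qquad (u_1,u_2)=q(\cos\tau v,\sin\tau v),\qquad \varrho^\theta=\tau c,\qquad q^2=1-\tau^2c^2/\theta .
\]
The unknown is $U=(\sigma,v)$, where
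\[
\sigma=\frac1\theta\int_0^c\frac{\sqrt{q^2-\tau^2c^2}}{q^2}\,dc\ \ge 0
\]
is the scaled Prandtl--Meyer angle measured from the vacuum. In the domain $\Omega=\{0<x<X,\ r>b(x)\}$ the equations become
\begin{equation}\label{sys}
I_x+J_r=-J/r,\qquad V_x+B_r=0,
\end{equation}
where
\[
I=c^\nu q\cos\tau v,\qquad V=\frac{q\sin\tau v}{\tau},\qquad J=c^\nu V,\qquad B=\frac{1-q\cos\tau v}{\tau^2}.
\]
The incoming state is $U_\infty=(\sigma_\infty,0)$, with $c_\infty=(K^2+\tau^2/\theta)^{-1/2}$. The slip condition is
\[
v=\omega(x):=\tau^{-1}\arctan(\tau b'(x))\qquad\text{on } r=b(x).
\]
All formulas extend to $\tau=0$ by continuity. With $\rho=(\theta\sigma)^\nu$ and $h=\theta\sigma^2/2=\rho^{\gamma-1}/(\gamma-1)$, we then obtain the hypersonic small-disturbance problem
\begin{equation}\label{hsd}
(r\rho)_x+(r\rho v)_r=0,\qquad v_x+\big(\tfrac12v^2+h\big)_r=0,\qquad v|_{r=b(x)}=b'(x).
\end{equation}
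It describes unsteady potential flow driven by a cylindrical piston, with $x$ as time.

Shocks are selected by an entropy pair of Morawetz type \cite{Mo}:
\[
P=\int_1^c\frac{c^{1-\nu}}{\theta q^2}\,dc,\qquad \cE=PI+vV-B,\qquad \cQ=PJ+vB-\frac{v-V}{\tau^2}.
\]
The product $Pc^\nu$ tends to zero at the vacuum, and differentiation gives
\begin{equation}\label{dE}
d\cE=P\,dI+v\,dV,\qquad d\cQ=P\,dJ+v\,dB .
\end{equation}
For $\tau=0$ we have $\cE=v^2/2+\rho P-h$, which is convex in $(\rho,v)$, and $\cQ=v^3/3+\rho vP$.

\begin{definition}[Entropy solutions]
Let $U$ be bounded and of bounded variation on bounded sets, let $\sigma_b(x)\ge0$ have bounded variation, and put $W=(\sigma_b,\omega)$. We call $(U,\sigma_b)$ an entropy solution on an interval $(x_1,x_2)$ if, for every nonnegative $\psi\in C_c^\infty((x_1,x_2)\times\R)$, the quantity
\[
\iint_\Omega(f\psi_x+g\psi_r+s\psi)\,dx\,dr+\int(g-b'f)(W)\,\psi(x,b(x))\,dx
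\]
vanishes for $(f,g,s)=(I,J,-J/r)$ and $(V,B,0)$, and is nonnegative for $(f,g,s)=(\cE,\cQ,-PJ/r)$.
\end{definition}

The first relation says that no mass crosses the wall. The second says that the velocity of the wall state $W$ is the tangential part of the trace of the velocity. Hence $U$ determines $W$, and $W$ is the trace of $U$ wherever that trace is not a vacuum. By Lemma \ref{jump} below, the inequality forces shocks to be compressive.

The surface pressure coefficient and the drag coefficient of the lateral surface are
\[
C_p=\frac{2}{\gamma M_\infty^2}\Big(\Big(\frac{c(\sigma_b)}{c_\infty}\Big)^{\gamma/\theta}-1\Big),\qquad C_D=\frac{2}{b(X)^2}\int_0^XC_p\,bb'\,dx .
\]

\begin{theorem}[Main theorem]\label{main}
Let $1<\gamma<3$ and $K_0>0$, and let $b$ satisfy {\rm(H)}. There are $\tau_0>0$ and $C>0$, depending only on $\gamma$, $K_0$ and $b$, with the following properties.

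{\rm(i)} For $0\le\tau\le\tau_0$ and $K\ge K_0$ there is an entropy solution on $(0,X)$ with $U=U_\infty$ for $r\ge Cx$, such that
\begin{gather}
\|U\|_{L^\infty}+\sup_x\TV U(x,\cdot)+\|\sigma_b\|_{BV}\le C,\label{bv}\\
\int_0^\infty|U(x,b(x)+s)-U(x',b(x')+s)|\,ds\le C|x-x'|.\label{lip}
\end{gather}

{\rm(ii)} Let $\tau_n\to0$ and $K_n\to K<\infty$, and let $(U_n,\sigma_{b,n})$ be solutions as in {\rm(i)}. Along a subsequence,
\[
\sup_x\|U_n(x,\cdot)-U(x,\cdot)\|_{L^1(b(x),\,b(x)+R)}+\|\sigma_{b,n}-\sigma_b\|_{L^1(0,X)}\to0
\]
for every $R>0$. Here $(U,\sigma_b)$ is an entropy solution of \eqref{hsd} with parameter $K$, and it has the properties in {\rm(i)}.

{\rm(iii)} Along the same subsequence,
\[
\frac{C_p}{\tau_n^2}\to \overline C_p:=\frac{2\big((\theta K\sigma_b)^{\gamma/\theta}-1\big)}{\gamma K^2}\quad\text{in }L^1(0,X),\qquad
\frac{C_D}{\tau_n^2}\to\frac2{b(X)^2}\int_0^X\overline C_p\,bb'\,dx .
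\]
\end{theorem}

\begin{remark}
The numbers $K$, $b_0$, $X$ and $\TV b'$ may be arbitrarily large, and the nose arbitrarily short. The body may have shoulders, flares, waists and infinitely many corners. The values $\gamma=7/5$ and $\gamma=5/3$ are included. Theorem \ref{exist} also allows arbitrary $BV$ data on a cross-section that are uniform far from the body. In particular, it solves \eqref{hsd} for all $x>0$ whenever $b>0$, $b'\in BV_{loc}$ and the nose is conical.
\end{remark}

\begin{remark}
The threshold $\tau_0$ depends on the body, including its length. As in the proof in \cite{KXZ}, the limit is taken along subsequences. We prove neither uniqueness for \eqref{hsd} nor a convergence rate.
\end{remark}

The main difficulty is the source $-J/r$. In the variables $(\sigma,v)$ it is quadratic, so the usual splitting argument gives only $\cF'\le C(1+\cF^2)$ for a Glimm functional $\cF$. For large data this breaks down after a short distance. The upper bound on the density has to come from the same estimate, and no positive lower bound is available.

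We weight each wave by the values that the potential $\varphi$ and the stream function $m$ take on it. Roughly, the source amplifies a wave at the rate $|v|+\sigma$. In fast gas, $\varphi$ increases along the wave at the rate $v^2$. In dense gas, the wave crosses streamlines at the rate $\sigma^{1+\nu}$. Both rates are superlinear, and together they control all waves except shocks with a large density ratio. Those are controlled by their entropy dissipation. Finally, a maximum principle for $\delta m-\varphi$ bounds the weights independently of the size of the solution. The result is a linear inequality for $\cF$.

The planar theory has been developed considerably since \cite{KXZ}. The optimal convergence rate was proved for small data in \cite{KXZ2}, and under the condition of \cite{KXZ} in \cite{CKXZ2}. The full Euler system with small data was treated in \cite{CKXZ1}. In three dimensions, the only rigorous result on the similarity law that we know is that of Kang, Long and Yuan \cite{KLY}. It concerns measure solutions, in which the shock layer is replaced by mass concentrated on the body. Existence of $BV$ flows past cones is known when the slope has small variation \cite{LL,WZ,CKZ}; a conical nose is also assumed in \cite{CKZ}. Flows with a single shock were constructed in \cite{CXY,LWY,HZ}.

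Large $BV$ solutions go back to Nishida \cite{Ni} and Bakhvalov \cite{Ba}, who used the geometry of the shock curves. DiPerna \cite{Di} obtained them for \eqref{hsd} without the geometric term, for $1<\gamma<3$. Lemma \ref{tri} is a form of this mechanism that holds for the exact equations and up to the vacuum. With a geometric source, large $BV$ solutions were constructed for the isothermal Euler equations in \cite{MMU}. There the source is linear in the Riemann invariants.

Section 2 studies the wave curves, the Riemann problems and the flow past the nose. Section 3 contains the local estimates. In Section 4 we bound the potentials, introduce the weighted functional, and prove Theorem \ref{main}.

\section{Riemann problems and conical flows}

In Sections 2 and 3, all states satisfy $\tau|U|\le\varepsilon_0$ for a small $\varepsilon_0(\gamma)$. Except in \S\ref{nose}, constants depend only on $\gamma$. We write $f\approx g$ if $f/g$ lies between two positive constants. ``Left'' means smaller $r$, and $[f]=f_R-f_L$.

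\subsection{Riemann invariants and shock curves}
The classical Riemann invariants and characteristic slopes are
\[
w=v+\sigma,\qquad z=v-\sigma,\qquad \lambda_\pm=\tau^{-1}\tan\big(\tau v\pm\arcsin(\tau c/q)\big).
\]
For smooth flows, \eqref{sys} reads
\begin{equation}\label{diag}
w_x+\lambda_+w_r=\nabla w\cdot G/r,\qquad z_x+\lambda_-z_r=\nabla z\cdot G/r,
\end{equation}
where gradients are taken in $U$, and $G(U)$ solves $\nabla I\cdot G=-J$, $\nabla V\cdot G=0$. Both $c/\sigma$ and $q$ are smooth positive functions of $\tau^2\sigma^2$. Dividing the first equation for $G$ by $\sigma^{\nu-1}$, we find
\begin{equation}\label{G}
G(U)=\sigma v\,G_0(\tau U),\qquad G_0\text{ smooth},\qquad G_0(0)=(-\theta,0).
\end{equation}

Consider a line of slope $\lambda$, and put $\langle\tau\lambda\rangle=(1+\tau^2\lambda^2)^{1/2}$. The scaled normal velocity and the mass flux across the line are
\begin{equation}\label{N}
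N=\frac{V-\lambda q\cos\tau v}{\langle\tau\lambda\rangle},\qquad j=J-\lambda I=\langle\tau\lambda\rangle c^\nu N .
\end{equation}
For $\tau=0$, $N=v-\lambda$. The Rankine--Hugoniot conditions are $[j]=[B-\lambda V]=0$. A level curve of $B-\lambda V$ is a curve of constant tangential velocity. It is parametrized by $N$, and $N^2+c^2/\theta$ is constant on it.

\begin{lemma}\label{jump}
Let $U_L\ne U_R$ satisfy the Rankine--Hugoniot conditions. Then $[\cQ]-\lambda[\cE]$ is nonzero and has the sign of $[N]$. If the two values of $\sigma$ are $\sigma_-<\sigma_+$, the corresponding normal velocities satisfy $|N_-|\approx\sigma_+$ and $|N_+|<c_+$. If $\sigma_-\le\sigma_+/2$, then
\begin{equation}\label{strong}
\big|[\cQ]-\lambda[\cE]\big|\ge\sigma_+^3/C .
\end{equation}
\end{lemma}

\begin{proof}
Let $j_0$ be the common mass flux. Integrate \eqref{dE} along the level curve joining the two states. There $dP=-N\,dN/(c^\nu q^2)$, so
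\[
[\cQ]-\lambda[\cE]=-\int(j-j_0)\,dP=\langle\tau\lambda\rangle\int_{N_L}^{N_R}\Big(1-\frac{j_0}{j}\Big)\frac{N^2}{q^2}\,dN .
\]
On each side of $N=0$, the function $|j|$ is strictly log-concave, with its maximum at $|N|=c$. Hence the integrand is positive almost everywhere, and $|N_+|<c_+$. Solving the jump conditions gives
\begin{equation}\label{Npm}
N_-^2=\frac{c_+^2-c_-^2}{\theta\,(1-(c_-/c_+)^{2\nu})}\approx c_+^2,\qquad N_+=(c_-/c_+)^\nu N_- .
\end{equation}
Finally, $\langle\tau\lambda\rangle q^{-2}\ge1$. Without this factor, the absolute value of the integral is a positive continuous function of $(c_-,c_+)$, $0\le c_-<c_+$, homogeneous of degree three. This gives \eqref{strong}.
\end{proof}

Eliminating $\lambda$ yields the shock polar. For states with $0\le\sigma_0<\sigma_1$, the deflection $D(\sigma_0,\sigma_1)=|[v]|$ is given by
\begin{equation}\label{polar}
\frac{1-\cos\tau D}{\tau^2}=\frac{q_0-q_1}{\tau^2}\cdot\frac{c_1^\nu q_1-c_0^\nu q_0}{(c_0^\nu+c_1^\nu)q_0q_1}.
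\end{equation}
For $\sigma_1\le\sigma_0$, including negative $\sigma_1$, set $D=\sigma_1-\sigma_0$. Let $D_1$ and $D_2$ be the derivatives in the first and second arguments, and put $\kappa=\sqrt\theta/2$.

\begin{lemma}\label{curve}
The function $D$ is Lipschitz, and $C^1$ away from the origin. It satisfies
\begin{equation}\label{D1}
\kappa\le D_2\le1,\qquad -D_2\le D_1\le0 .
\end{equation}
For $0\le\sigma_0<\sigma_1\le\sigma_2$,
\begin{equation}\label{D2}
(D_1+D_2)(\sigma_0,\sigma_1)\le C\frac{\sigma_1-\sigma_0}{\sigma_1},\qquad D(\sigma_0,\sigma_2)\le D(\sigma_0,\sigma_1)+D(\sigma_1,\sigma_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma_0<\sigma_1$, $t=\sigma_0/\sigma_1$ and $e=\tau^2\sigma_1^2$. By \eqref{polar}, $D=\sigma_1d(t,e)$, where
\[
d(t,0)^2=\theta\,\frac{(1-t^2)(1-t^\nu)}{1+t^\nu}.
\]
Near $t=0$, $d$ is a smooth function of $(t^2,t^\nu,e)$, and $d(t,0)=\sqrt\theta\,(1-t^2/2-t^\nu+\cdots)$. For $t>0$, the quotient $D/(\sigma_1-\sigma_0)$ given by \eqref{polar} extends smoothly and symmetrically across $\sigma_0=\sigma_1$. It equals $1$ there, by the definition of $\sigma$. Therefore
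\[
d=(1-t)-(1-t)^3g(t,e),\qquad g\text{ smooth for }0<t\le1 .
\]

Take $e=0$. Put $s=-\log t$, $a_1=1/\sinh s$ and $a_\nu=\nu/\sinh\nu s$. Then $2\partial_s\log d=-1+\coth s+a_\nu$, and one more differentiation gives
\[
\frac{4t^2d_{tt}}{d}=-(a_1-a_\nu)^2-2a_\nu\Big(\nu\tanh\frac{\nu s}2-\tanh\frac s2\Big)<0,
\]
since $\nu>1$. Letting $s\to0$ shows that $g(1,0)=(\nu^2-1)/24>0$. Strict concavity and the two endpoint expansions give, at $e=0$,
\[
-td_{tt}\approx(1-t)(t+t^{\nu-1}),\qquad d+(1-t)d_t\approx(1-t)^3 .
\]
The same expansions show that $td_{tte}$ and $d_{te}$ are $O((1-t)(t+t^{\nu-1}))$, and that $d_e$ and $(1-t)d_{te}$ are $O((1-t)^3)$. Hence, for small $e$ and $0<t<1$, we have $d_{tt}<0$ and
\[
\sigma_1D_{12}=-td_{tt}+2ed_{te}>0,\qquad D_1+D_2=d+(1-t)d_t+2ed_e\approx(1-t)^3 .
\]
Since $d_t(0,e)=0$, it follows that $D_1=d_t\le0$. As $\sigma_0$ goes from $0$ to $\sigma_1$, $D_2$ increases from $\sqrt\theta+O(e)$ to $1$. Integrating $D_2(\sigma_0,\cdot)\le D_2(\sigma_1,\cdot)$ over $(\sigma_1,\sigma_2)$ gives the last inequality.
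\end{proof}

\subsection{Riemann solutions}
The homogeneous system, that is \eqref{sys} without $-J/r$, has the following elementary waves, with left state $U$ and right state $U'$:
\begin{align*}
&R_1:\ w'=w,\ z'>z; && S_1:\ \sigma'>\sigma,\ v'=v-D(\sigma,\sigma');\\
&R_2:\ z'=z,\ w'>w; && S_2:\ \sigma'<\sigma,\ v'=v-D(\sigma',\sigma);\\
&R_0:\ \sigma=\sigma'=0,\ v'>v.
\end{align*}
The \emph{expansions} $R_1,R_2,R_0$ are centered fans with slopes $\lambda_-$, $\lambda_+$ and $\tau^{-1}\tan\tau v$.

On a shock, Lemma \ref{curve} gives $[V]\approx[v]<0$. So its slope $[B]/[V]$ is $O(|U|+|U'|)$, and $[N]=\langle\tau\lambda\rangle[V]<0$. By Lemma \ref{jump} it satisfies the entropy inequality. Since $|N|$ is smaller on the denser side, we have
\begin{equation}\label{sign}
N\ge0\ \text{ on }R_1,S_1,\qquad N=0\ \text{ on }R_0,\qquad N\le0\ \text{ on }R_2,S_2 .
\end{equation}
On expansions, $|N|=c$.

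\begin{proposition}\label{riem}
{\rm(a)} Any two states $U_L,U_R$ are joined by a self-similar entropy solution of the homogeneous system. It consists of a $1$-wave, possibly a fan $R_0$, and a $2$-wave.

{\rm(b)} For any state $U$ and wall angle $\omega$, there is a state $W(U,\omega)=(\sigma_b,\omega)$, Lipschitz in $(U,\omega)$, such that the solution joining $W$ to $U$ has no $1$-wave and no slope below that of the wall.
\end{proposition}

\begin{proof}
(a) By \eqref{D1}, the equation
\begin{equation}\label{mid}
D(\sigma_L,\sigma_M)+D(\sigma_R,\sigma_M)=v_L-v_R
\end{equation}
has a unique solution $\sigma_M\in\R$, which is Lipschitz in the data. If $\sigma_M\ge0$, the middle state is $(\sigma_M,v_L-D(\sigma_L,\sigma_M))$. If $\sigma_M<0$, both waves expand to the vacuum, and $R_0$ joins $v=w_L$ to $v=z_R=w_L-2\sigma_M$. The slopes are ordered by \eqref{sign}.

(b) Solve $D(\sigma,\hat\sigma)=\omega-v$ for $\hat\sigma$, and put $\sigma_b=\max(\hat\sigma,0)$. Then apply (a) and \eqref{sign}.
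\end{proof}

The state behind a shock that faces a vacuum may occupy a sector of zero width. We keep such a state, and count the adjacent shocks as separate waves.

\subsection{The flow past the nose}\label{nose}
We need the conical flow of Taylor and Maccoll \cite{TM}, with bounds that are uniform in the scaling.

\begin{proposition}\label{cone}
Let $b_0,\sigma^*>0$. For all small $\tau\ge0$ and all $\sigma_\infty\in(0,\sigma^*]$, there is an entropy solution $U(r/x)$ past the cone $r=b_0x$. It consists of $U_\infty$, one $2$-shock and a smooth flow. Its supremum, its total variation and the shock slope are bounded in terms of $\gamma,b_0,\sigma^*$.
\end{proposition}

\begin{proof}
Let $\xi=r/x$. Start behind the shock from $U_\infty$ to $\sigma_1>\sigma_\infty$, which has slope $\xi_1$ and deflection $v_1$. Integrate the self-similar form of \eqref{diag} towards smaller $\xi$.

First let $\tau=0$, and allow $\sigma_\infty=0$. With $t=\xi_1-\xi$ and $n=\xi-v$, the equations are
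\[
\dot v=\frac{c^2v}{\xi(c^2-n^2)},\qquad \dot h=n\dot v,\qquad \dot n=-1-\dot v .
\]
Initially $0\le n<c$. While $n>0$, both $v$ and $c$ increase and $n$ decreases. So the orbit stays regular and reaches $n=0$ transversally, at some $\xi_b(\sigma_1)\in[v_1,\xi_1]$. The function $\xi_b$ is continuous and tends to infinity with $\sigma_1$.

We claim that $\xi_b\to0$ as $\sigma_1\downarrow\sigma_\infty$. If $\sigma_\infty=0$, this holds because $\xi_b=v_1$. Otherwise let $\delta=c-n$. Then $\dot\delta\ge1$, and \eqref{Npm} gives $\delta(0)=\frac{1+\theta}2v_1+O(v_1^2)$. Also
\[
\dot v/v=f/\delta,\qquad f=\frac{c^2}{\xi(c+n)} .
\]
Since $f(0)\to1/2$, there is a fixed $\eta>0$ such that $f\le2/3$ while $t,v\le\eta$. Thus
\[
v\le v_1(1+t/\delta(0))^{2/3}\le Cv_1^{1/3}\qquad\text{for }t\le\eta .
\]
For $t\ge\eta$, the ratio $\dot v/v$ is bounded as long as $\xi$ stays away from zero. If $\xi_b$ stayed away from zero along a sequence, the final value $v=\xi_b$ would therefore tend to zero. This proves the claim.

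Choose $\sigma_\infty<\sigma'<\sigma''$ with $\xi_b(\sigma')<b_0<\xi_b(\sigma'')$. For nearby values of $(\sigma_\infty,\tau)$, stop the orbit when $\xi=\tau^{-1}\tan\tau v$. By continuous dependence and transversality, $\xi_b$ is still continuous on $[\sigma',\sigma'']$ and satisfies these two inequalities, and the orbits are bounded in $C^1$. So $\xi_b$ takes the value $b_0$. A finite cover of $[0,\sigma^*]$ gives uniformity.
\end{proof}

\section{Local interaction estimates}

Let $|\mu|\le\mu_0:=\kappa/4$, and put
\[
L=v+\mu\sigma=\alpha w+\beta z,\qquad \alpha=\tfrac12(1+\mu),\quad\beta=\tfrac12(1-\mu).
\]
The function $L$ increases across expansions and decreases across shocks. Let $F_\mu(U_L,U_R)$ be its total variation across the waves of the Riemann solution. With $s_i=\sigma_M-\sigma_i$ and $D_i=D(\sigma_i,\sigma_M)$ for $i=L,R$,
\begin{equation}\label{F}
F_\mu(U_L,U_R)=|D_L|+|D_R|-\mu|s_L|+\mu|s_R| .
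\end{equation}
This also holds if $\sigma_M<0$. If $s_L$ and $s_R$ have the same sign, then $|[v]|\ge\kappa(|s_L|+|s_R|)$. Otherwise $|[\sigma]|=|s_L|+|s_R|$. Hence
\begin{equation}\label{equiv}
F_\mu(U_L,U_R)\approx|s_L|+|s_R|\approx|U_L-U_R| .
\end{equation}

A \emph{chain} is a finite sequence of consecutive elementary waves, in any order.

\begin{lemma}\label{tri}
The total variation of $L$ along any chain from $U_L$ to $U_R$ is at least $F_\mu(U_L,U_R)$.
\end{lemma}

\begin{proof}
This is clear if the Riemann solution has only shocks or only expansions, since then $F_\mu=|[L]|$. By the reflection $(r,v,\mu)\mapsto(-r,-v,-\mu)$, we may assume that it is $S_1$ followed by $R_2$. The variation along a chain is $2\Pi-[L]$, where $\Pi$ is the total increase of $L$ across its expansions. So we must show that $\Pi\ge\alpha(w_R-w_M)$.

Let $\zeta=z_R=z_M$. For a state $U$ with $z\ge\zeta$, let $\Phi(U)$ be the value of $w$ at the point where the $S_1$ curve from $U$ meets $\{z=\zeta\}$. That is,
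\[
\Phi(U)=\zeta+2\hat\sigma,\qquad v-D(\sigma,\hat\sigma)-\hat\sigma=\zeta .
\]
For $z\le\zeta$, let $\Phi(U)=w+(z-\zeta)/(1+\kappa)$. Then $\Phi$ is Lipschitz, $\Phi(U_L)=w_M$ and $\Phi(U_R)=w_R$. For $z>\zeta$,
\[
\Phi_w=\frac{1-D_1}{1+D_2},\qquad\Phi_z=\frac{1+D_1}{1+D_2}.
\]
By \eqref{D1}, in both regions
\[
0\le\Phi_z\le\Phi_w\le1,\qquad \Phi_z\le(1+\kappa)^{-1}\le\beta/\alpha .
\]
Across an expansion, neither $w$ nor $z$ decreases, so $\alpha[\Phi]\le[L]$. It remains to show that $\Phi$ does not increase across a shock from $U$ to $U'$.

The function $\Phi$ is nondecreasing in $v$ and in $\sigma$, and both decrease across $S_2$. For $S_1$ with $z'\ge\zeta$, let $\hat\sigma$ belong to $U$. Then $\hat\sigma\ge\sigma'$, and \eqref{D2} gives
\[
v'-D(\sigma',\hat\sigma)-\hat\sigma\le v-D(\sigma,\hat\sigma)-\hat\sigma=\zeta .
\]
Hence $\Phi(U')\le\Phi(U)$.

For $S_1$ with $z'<\zeta$, let $U''$ be the point of the shock curve from $U$ with $z''=\min(z,\zeta)$. Then $\Phi(U'')=\Phi(U)$. Along this curve $z$ decreases and
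\[
\Big|\frac{dw}{dz}\Big|=\frac{1-D_2}{1+D_2}\le\frac1{1+\kappa}.
\]
Hence $\Phi(U')\le\Phi(U'')$. Summing over the chain completes the proof.
\end{proof}

\begin{lemma}\label{wall}
Let $\mu\le0$, $W_0=(\sigma_0,\omega)$ and $W=W(U,\omega)=(\sigma_b,\omega)$. Then
\[
F_\mu(W,U)+|\mu||\sigma_b-\sigma_0|\le F_\mu(W_0,U).
\]
\end{lemma}

\begin{proof}
Let $\sigma_M$ solve \eqref{mid} for $(W_0,U)$, and let $\hat\sigma$ be as in Proposition \ref{riem}(b). Then $D(\sigma,\hat\sigma)-D(\sigma,\sigma_M)=D_L$. Put $s^+=\max(s,0)$ and
\[
f(s)=D(\sigma,s)+\mu(s^+-\sigma).
\]
This function is increasing, and
\begin{gather*}
F_\mu(W,U)=|f(\hat\sigma)|,\qquad F_\mu(W_0,U)=|D_L|+|\mu||\sigma_M^+-\sigma_0|+|f(\sigma_M)|,\\
|f(\hat\sigma)-f(\sigma_M)|=|D_L|-|\mu||\sigma_b-\sigma_M^+| .
\end{gather*}
The triangle inequality gives the result.
\end{proof}

The estimate for the source is also uniform up to the vacuum.

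\begin{lemma}\label{source}
Let $U_i'=U_i+\delta_iG(U_i)$ with $0\le\delta_i\le\delta$, for $i=L,R$. Let $\hat U=\max(|U_L|,|U_R|)$, and suppose that $\delta\hat U$ is small. Then
\[
F_\mu(U_L',U_R')\le F_\mu(U_L,U_R)+C\delta\hat U|U_L-U_R|+C|\delta_L-\delta_R|\,\sigma_R|v_R| .
\]
\end{lemma}

\begin{proof}
Differentiate along the segment from $(U_L,U_R)$ to $(U_L',U_R')$. For $i=L,R$,
\[
dD_i=D_2\,ds_i+(D_1+D_2)\,d\sigma_i .
\]
By \eqref{G}, $|d\sigma_i|\le C\delta\hat U\sigma_i$. So \eqref{D2} bounds the last term by $C\delta\hat U|s_i|$. Moreover,
\[
dD_L+dD_R=d(v_L-v_R),\qquad ds_L-ds_R=d(\sigma_R-\sigma_L).
\]
Since $D_2\ge\kappa$, we can solve for $ds_i$ and $dD_i$. By \eqref{F} and \eqref{equiv}, along the segment
\[
|dF_\mu|\le C|\delta_LG(U_L)-\delta_RG(U_R)|+C\delta\hat UF_\mu .
\]
Now use $|G|\le C\sigma|v|$ and $|\nabla G|\le C|U|$, and integrate.
\end{proof}

\section{Entropy solutions with large data}

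We now work on $[x_0,X]$, and use only that $b'\in BV$ and $b\ge b_*>0$ there. Fix $E>0$, and consider data $U^0$ at $x=x_0$ with $\sigma^0\ge0$ and
\begin{equation}\label{data}
\|U^0\|_{L^\infty}+\TV U^0\le E,\qquad U^0=U_\infty=(\sigma_\infty,0)\ \text{ for }r\ge E .
\end{equation}
We shall show that the total variation stays below
\[
Z(x)=Z_0e^{\Lambda(x-x_0)}.
\]
The numbers $Z_0,\Lambda\ge1$, and a weight parameter $\varepsilon\in(0,1)$, are chosen in Proposition \ref{key}.

Two kinds of constants must be distinguished. Constants $C,C_1,C_2$ depend only on $\gamma,b,x_0,X,E$. Constants $C_Z$, and those implied by $O_Z$, may also depend on $Z$ and $\varepsilon$. The parameter $\tau$ and the mesh size are always small in terms of $C_Z$.

\subsection{The Glimm scheme}
We use Glimm's scheme \cite{Gl}, with a fractional step for the source as in \cite{DH}. Let $\Delta=(X-x_0)/n$ and $x_k=x_0+k\Delta$. Let $b^\Delta$ be the polygonal interpolant of $b$, and $\omega_k$ its wall angle on $(x_k,x_{k+1})$, with $\omega_n=\omega_{n-1}$. Then $\sum|\omega_{k+1}-\omega_k|\le C$.

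The nodes are $r_{k,i}=b(x_k)+i\ell$ for $i\ge0$. At step $k$ we have a function $U_k(r)$ equal to a constant $U_{k,i}$ on each cell $(r_{k,i},r_{k,i+1})$. For $k=0$, take the values of $U^0$ at the midpoints. Put $U_{k,-1}=W_k=W(U_{k,0},\omega_k)$.

In the strip $x_k\le x<x_{k+1}$, let $U^\Delta$ consist of the Riemann solutions for $(U_{k,i-1},U_{k,i})$ issuing from the nodes. Let $\chi_k$ be independent and uniformly distributed in $(0,1)$, and define
\[
\tilde U_{k+1,i}=U^\Delta(x_{k+1}-,\,r_{k+1,i}+\chi_k\ell),\qquad
U_{k+1,i}=\tilde U_{k+1,i}+\frac{\Delta}{r_{k+1,i}}G(\tilde U_{k+1,i}).
\]
By \eqref{G}, this preserves $\sigma\ge0$ and the state $U_\infty$. We write $\mathbb E_k$ for the expectation conditioned on $\chi_0,\dots,\chi_{k-1}$.

Let
\[
T_k=\sum_{i\ge0}|U_{k,i}-U_{k,i-1}| .
\]
We stop at the first index $k_*$ with $T_{k_*}>Z(x_{k_*})$, and put $k_*=n$ if there is none. For $k<k_*$, all states in the $k$th strip are bounded by $CZ(x_k)$. We can therefore fix $\ell/\Delta=C_Z$ so that no wave moves by more than $\ell/2$ relative to the wall in one step. Then $U^\Delta=U_\infty$ for $r\ge C_Z$.

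Call a sequence of random variables $Y_k$, $k<k_*$, \emph{admissible} if $Y_k$ depends only on $\chi_0,\dots,\chi_k$ and $|Y_k|/\Delta$ is bounded uniformly in the mesh.

\begin{lemma}\label{compact}
Consider a sequence of schemes with $\Delta\to0$, $\tau\to\bar\tau$ and data satisfying \eqref{data}. For each scheme, let an event of probability at least $1/2$ be given. One can choose samples in these events, and a subsequence, such that:

{\rm(a)} $x_{k_*}\to x_*$, and the approximations converge to an entropy solution on $(x_0,x_*)$ with parameter $\bar\tau$. The functions $U^\Delta(x,b^\Delta(x)+\cdot)$ converge in $L^1_{loc}$, uniformly in $x$, and the wall states converge in $L^1$. The limit satisfies \eqref{bv} and \eqref{lip} with constant $C_Z$.

{\rm(b)} $\sum_{k<k_*}(Y_k-\mathbb E_kY_k)\to0$ for each of countably many prescribed admissible sequences.
\end{lemma}

\begin{proof}
The sum in (b) is a stopped martingale with variance $O(\Delta)$. Chebyshev's inequality and a diagonal choice give (b).

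The waves between two consecutive sample points form a chain, as do those between $W_k$ and the first sample point. Apply Lemmas \ref{tri}--\ref{source} to $\cF^0_k=\sum_iF_{-\mu_0}(U_{k,i-1},U_{k,i})$. Using the Lipschitz continuity of $W(U,\omega)$ and $F_\mu$, we get for $k<k_*$
\[
\cF^0_{k+1}-\cF^0_k+\mu_0|\sigma_{b,k+1}-\sigma_{b,k}|\le C|\omega_{k+1}-\omega_k|+C_Z\Delta .
\]
So $T_{k_*}$ and the total variation of the wall states are at most $C_Z$. By finite propagation speed, \eqref{lip} holds for $U^\Delta$ with right side $C_Z(|x-x'|+\Delta)$. Freeze the profiles after $x_{k_*}$. Helly's theorem then gives the convergence in (a).

Within each strip, $U^\Delta$ is an exact entropy solution of the homogeneous system, with wall state $W_k$. For $f=I,V,\cE$ and a smooth $\psi$, the sampling error at $x_{k+1}$ is
\begin{equation}\label{err}
\int\psi(x_{k+1},r)\big(f(\tilde U_{k+1}(r))-f(U^\Delta(x_{k+1}-,r))\big)\,dr .
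\end{equation}
It is admissible, and its conditional mean is $O(\Delta^2)$. We include these errors in (b), for a countable set of $\psi$ that is dense in $C^1$. By \eqref{dE} and \eqref{G}, the source step changes $(I,V,\cE)$ by $-(\Delta/r)(J,0,PJ)+O_Z(\Delta^2)$. Hence the limit is an entropy solution.
\end{proof}

\subsection{A maximum principle for the potentials}
Define the stream function and the velocity potential by
\begin{equation}\label{pot}
m(x,r)=\int_{b(x)}^rsI\,ds,\qquad\varphi(x,r)=-B(U_\infty)x-\int_r^\infty V\,ds .
\end{equation}
The constants in the next lemma do not depend on the size of the solution.

\begin{lemma}\label{max}
Let $(U,\sigma_b)$ be a limit from Lemma \ref{compact} with $\bar\tau=0$. For $x_0\le x\le x_*$,
\begin{equation}\label{potb}
m+|\varphi|\le C_1r^2,\qquad|\varphi|\le Cr^{4\theta/(1+\theta)} .
\end{equation}
\end{lemma}

\begin{proof}
The functions $m$ and $\varphi$ are locally Lipschitz. The weak formulation gives
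\begin{equation}\label{dpot}
\begin{gathered}
m_r=r\rho,\qquad m_x=-r\rho v,\qquad\varphi_r=v,\qquad\varphi_x=-\tfrac12v^2-h,\\
\frac{d}{dx}\varphi(x,b(x))=\tfrac12b'^2-h(\sigma_b).
\end{gathered}
\end{equation}
Go backwards along a line of constant $r$, and then along the wall if it is met. This shows that $\varphi\le C$.

Fix $C_0>(\theta E)^\nu$ and $0<\delta\le\delta_0:=(4C_0X)^{-1}$. Let $a(x)$ solve $a'=2a^2$ with $a(x_0)=C_0\delta$. Then $C_0\delta\le a\le2C_0\delta$. Put
\[
H=\delta m-\varphi-a(x)r^2,\qquad\bar H(x)=\max_{r\ge b(x)}H(x,r).
\]
Since $H\to-\infty$ as $r\to\infty$, uniformly in $x$, the function $\bar H$ is Lipschitz. Also $\bar H(x_0)\le C$.

We use the structure and trace theorems for $BV$ functions \cite[Theorems 3.78 and 3.87]{AFP}. Outside a set of zero length, every point is of one of three types:
\begin{enumerate}
\item an interior point where $U$ is approximately continuous;
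\item an interior point where $U$ has an approximate jump;
\item a wall point where the trace is attained in the mean, and $b'$ and $\sigma_b$ are continuous.
\end{enumerate}
For almost every $x$, all points with that abscissa are of these types, and $\bar H'(x)$ exists. Fix such an $x$ and a maximum point $r$. Let $(\sigma,v)$ be the state on its right. Blowing up at the point gives $H_r\le0$ on the right, that is,
\begin{equation}\label{Hr}
0\le\delta r\rho\le v+2ar .
\end{equation}

In the three cases let $\lambda$ be $v$, the slope of the jump, and $b'(x)$, respectively. The slope of a jump is finite, because $\rho$ and $v$ cannot jump across a line of constant $x$. We claim that $\lambda\ge v$.

In case (3), the pair formed by $W$ and the trace satisfies the jump conditions and the entropy inequality. Lemma \ref{jump} gives $v\le b'$. In case (2), Lemma \ref{jump} gives $v_L>v$. Since $H_r\ge0$ on the left,
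\[
\delta r\rho_L\ge v_L+2ar>\delta r\rho .
\]
Thus $\rho_L>\rho$, so $|N_L|<|N_R|$. Together with $N_L>N_R$, this forces $v-\lambda=N_R<0$. The claim follows.

Now compare $\bar H$ with $H$ backwards along the direction $(1,\lambda)$, or along the wall in case (3). Using the right state, \eqref{dpot} and \eqref{Hr},
\begin{align*}
\bar H'(x)\le H_x+\lambda H_r\le H_x+vH_r&=h-\tfrac12(v+2ar)^2\\
&\le\frac{\rho^{2\theta}}{2\theta}-\tfrac12\delta^2b_*^2\rho^2\le C\delta^{-2\theta/(1-\theta)} .
\end{align*}
The last step uses $\theta<1$. Therefore
\[
\delta m-\varphi\le C\big(\delta r^2+\delta^{-2\theta/(1-\theta)}\big)\qquad\text{for all }0<\delta\le\delta_0 .
\]
Recall that $m\ge0$ and $\varphi\le C$. The choices $\delta=\delta_0$ and $\delta=\delta_0(b_*/r)^{2(1-\theta)/(1+\theta)}$ give the two bounds in \eqref{potb}.
\end{proof}

\subsection{The Glimm-type functional and the existence of entropy solutions}
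Let $m_k(r)$ and $\varphi_k(r)$ be given by \eqref{pot} for $U_k$ at $x=x_k$. Define
\[
\cF_k=\sum_{i\ge0}\exp\Big(-\frac{\varepsilon\varphi_k(r_{k,i})}{r_{k,i}^2}\Big)F_{\mu_{k,i}}(U_{k,i-1},U_{k,i}),\qquad\mu_{k,i}=-\frac{\varepsilon m_k(r_{k,i})}{r_{k,i}^2}.
\]
Assume $\varepsilon\le\mu_0/(2C_1)$. If
\begin{equation}\label{good}
m_k(r)+|\varphi_k(r)|\le2C_1r^2\qquad\text{for all }r\ge b(x_k),
\end{equation}
then $-\mu_0\le\mu_{k,i}\le0$, the exponentials lie in $[1/2,2]$, and $\cF_k\approx T_k$.

Call a shock \emph{strong} if $\sigma_-\le\sigma_+/2$. Let $\mathcal S_k$ be the sum of $\sigma_+^3/r^2$ over the strong shocks of the $k$th strip, where $r$ is the node from which the shock issues.

\begin{lemma}\label{drift}
There is an admissible sequence $Y_k$ with the following property. If $k<k_*$ and \eqref{good} holds at steps $k$ and $k+1$, then
\begin{align}
\cF_{k+1}-\cF_k&\le Y_k+C|\omega_{k+1}-\omega_k|+C\Delta Z(x_k)+C_Z\Delta^2,\label{step}\\
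\mathbb E_kY_k&\le C\Delta\big(\varepsilon^{-1}Z(x_k)+\varepsilon\mathcal S_k\big)+C_Z\Delta(\tau^2+\Delta).\label{mean}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: definition of $Y_k$.} Regard the waves of the strip as made of elements. Each shock is one element, and each expansion is a continuum of rays. We integrate over the elements with the measure $|dv|$, whose total mass is at most $CT_k$.

Each element has a slope $\lambda$. It also has a ratio $\varsigma=d\sigma/dv$, understood as $[\sigma]/[v]$ on a shock. We have $\varsigma\in[1,1/\kappa]$ on $2$-waves, $-\varsigma\in[1,1/\kappa]$ on $1$-waves, and $\varsigma=0$ on $R_0$. On a shock, functions of the state are evaluated on the side $\sigma_-$. On a ray, put $\sigma_\pm=\sigma$.

An element contributes $\Gamma\,|dv|$ to $\cF_k$, where
\[
\Gamma(r,\varphi,m)=e^{-\varepsilon\varphi/r^2}\big(1-\varepsilon\varsigma m/r^2\big)
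\]
is evaluated at its node. Assign to the element the new node $r'=r_{k+1,i'}$, where $i'$ is the number of sample points to its left at $x_{k+1}$. Put $\varphi'=\varphi_{k+1}(r')$ and $m'=m_{k+1}(r')$. With a large constant $C$, define
\[
Y_k=\int\Big(\Gamma(r',\varphi',m')-\Gamma(r,\varphi,m)+C\Delta\frac{|v|+\sigma_+}{r}\Big)|dv| .
\]
The increments of $r,\varphi,m$ are $O_Z(\Delta)$, so $Y_k$ is admissible.

\emph{Step 2: proof of \eqref{step}.} The elements assigned to a new node form a chain, and they share the same new weights. By Lemmas \ref{tri} and \ref{wall}, the functional with these weights, evaluated on $\tilde U_{k+1}$ with wall angle $\omega_k$, is at most $\int\Gamma(r',\varphi',m')|dv|$.

The source step is estimated by Lemma \ref{source}. For any chain from $U_L$ to $U_R$,
\begin{equation}\label{chain}
\hat U|U_L-U_R|\le C\int_{\rm chain}(|v|+\sigma_+)|dv| .
\end{equation}
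To see this, represent shocks by segments and start at the endpoint of norm $\hat U$. The initial piece of length $|U_L-U_R|/4$ stays in $\{|U|\ge\hat U/2\}$. Thus the first error in Lemma \ref{source} is covered by the last term of $Y_k$.

The second errors add up to at most $C\Delta Z(x_k)\int\sigma r^{-2}dr+C_Z\Delta^2$, where the integral is taken at step $k$. Since $\sigma\le C(1+I)$, \eqref{good} gives
\begin{equation}\label{sig}
\int\frac{\sigma}{r^2}\,dr\le C+C\int\frac{\partial_rm_k}{r^3}\,dr=C+3C\int\frac{m_k}{r^4}\,dr\le C .
\end{equation}

At the wall, write $\tilde U=\tilde U_{k+1,0}$. By Lipschitz continuity, the source step and the change of angle cost at most $C\Delta\tilde\sigma|\tilde v|+C|\omega_{k+1}-\omega_k|$. Also
\[
\tilde\sigma|\tilde v|\le|\tilde U||\tilde U-W_k|+C|\tilde U| .
\]
Applying \eqref{chain} once more proves \eqref{step}.

\emph{Step 3: the mean motion of the weights.} We claim that, up to errors $O_Z(\Delta^2)$,
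\begin{equation}\label{inc}
\mathbb E_k(r'-r)=\Delta\lambda,\qquad\mathbb E_k(\varphi'-\varphi)=\Delta(\lambda V-B),\qquad\mathbb E_k(m'-m)=\Delta r(\lambda I-J).
\end{equation}
Let $r_e=r+\lambda\Delta$ be the exact position of the element at $x_{k+1}$. Since $\chi_k$ is uniform, every integrable $f$ determined by the strip satisfies
\begin{equation}\label{unb}
\mathbb E_k\sum_{0\le i<i'}\ell f(r_{k+1,i}+\chi_k\ell)=\int_{b(x_{k+1})}^{r_e}f(s)\,ds .
\end{equation}
The same holds for the sum over $i\ge i'$ and the integral over $s>r_e$.

Taking $f=1$ on a bounded interval gives the first formula. Take $f=V$ and use $V_x+B_r=0$ in the strip. This gives the second formula, because the source step changes $V$ only by $O_Z(\Delta^2)$.

For the third, take $f=sI$. In $m'$, the factor $s$ appears at the midpoint of each cell instead of the sample point. The difference has mean zero on each full cell and $I$ has bounded variation, so the error in the mean is $O_Z(\Delta^2)$. In the strip $I_x+J_r=0$, and no mass crosses the wall. So the exact increment of $\int sI\,ds$ along the element is
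\[
\Delta r(\lambda I-J)+\Delta\int_{b(x_k)}^rJ\,ds+O_Z(\Delta^2).
\]
The source step cancels the integral up to $O_Z(\Delta^2)$. This proves \eqref{inc}.

\emph{Step 4: proof of \eqref{mean}.} By \eqref{N} and Lemma \ref{jump}, $\lambda=v-N+O_Z(\tau^2)$ and $\sigma_+/C\le|N|\le C\sigma_+$. Hence
\[
\lambda V-B=\tfrac12v^2-Nv-h+O_Z(\tau^2)\ge\tfrac14v^2-C\sigma_+^2-C_Z\tau^2 .
\]
By \eqref{sign}, $\varsigma$ and $N$ have opposite signs, so
\[
\varsigma(\lambda I-J)\ge\sigma_-^\nu\sigma_+/C .
\]
Moreover, \eqref{good} gives $|\partial_r\Gamma|\le C/r$. Expand $\Gamma$ to first order, and use \eqref{inc} and $r\ge b_*$. Up to $C_Z(\tau^2+\Delta)$, the mean of the integrand of $Y_k/\Delta$ is at most
\[
C\frac{|v|+\sigma_+}{r}+\frac{\varepsilon}{r^2}\Big(C\sigma_+^2-\frac{v^2+\sigma_-^\nu\sigma_+}{C}\Big).
\]
By Young's inequality, this is at most
\[
\frac C\varepsilon+\frac\varepsilon{r^2}\Big(C\sigma_+^2-\frac{\sigma_-^\nu\sigma_+}{C}\Big).
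\]
If $\sigma_-\ge\sigma_+/2$, the bracket is bounded above by $C$, since $\nu>1$. Otherwise the element is a strong shock. Its mass $|[v]|$ is at most $\sigma_+$, so the second term contributes at most $C\varepsilon\sigma_+^3/r^2$. Integrating over the elements gives \eqref{mean}.
\end{proof}

\begin{proposition}\label{key}
There are $Z_0,\Lambda,\tau_0,\Delta_0>0$ with the following property. For $\tau\le\tau_0$, $\Delta\le\Delta_0$ and all data satisfying \eqref{data}, the event that $T_k\le Z(x_k)$ for all $k\le n$ has probability at least $1/2$.
\end{proposition}

\begin{proof}
Suppose that no $\tau_0,\Delta_0$ work for a given $Z$. Then there is a sequence of schemes with $\tau,\Delta\to0$ for which $T_{k_*}>Z(x_{k_*})$ with probability at least $1/2$. Apply Lemma \ref{compact} to these events. In part (b), include the sequence $Y_k$ of Lemma \ref{drift} and the errors \eqref{err} for $\psi=r^{-2}$.

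The functions $m_k/r^2$ and $\varphi_k/r^2$ converge uniformly to those of the limit, because the flow is constant for $r\ge C_Z$. By Lemma \ref{max}, \eqref{good} holds for all $k\le k_*$ far enough along the sequence. Write $Z_*=Z(x_*)$. Summing the estimates of Lemma \ref{drift} gives
\begin{equation}\label{sum}
T_{k_*}\le C+\frac{C}{\varepsilon\Lambda}Z_*+C\varepsilon\sum_{k<k_*}\Delta\,\mathcal S_k+o(1).
\end{equation}

We next prove that
\begin{equation}\label{diss}
\sum_{k<k_*}\Delta\,\mathcal S_k\le CZ_*+o(1).
\end{equation}
The limit solution satisfies $|U|\le A:=CZ_*$. Put $P_*=P-P|_{\sigma=A}$, and define $\cE_*,\cQ_*$ with $P_*$ in place of $P$. This changes the entropy pair by a constant multiple of $(I,J)$, so it does not change the dissipation at any shock.

Multiply the entropy balance of $U^\Delta$ by $r^{-2}$, and integrate over $x_0<x<x_{k_*}$. Every shock dissipates, strong shocks obey \eqref{strong}, and the sampling errors tend to zero. Hence
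\begin{align*}
\frac1C\limsup\sum_{k<k_*}\Delta\,\mathcal S_k\le{}&-\Big[\int\frac{\cE_*}{r^2}\,dr\Big]_{x_0}^{x_*}+\int_{x_0}^{x_*}\frac{(\cQ_*-b'\cE_*)(W)}{b^2}\,dx\\
&-\iint\frac{2\cQ_*+\rho vP_*}{r^3}\,dr\,dx ,
\end{align*}
where the right side is evaluated on the limit, with $\tau=0$. For $\sigma\le A$,
\[
0\le-\rho P_*=\theta\int_\sigma^A(\sigma/s)^\nu s\,ds\le A\sigma .
\]
We estimate the three terms in turn.

First, $-CA\sigma\le\cE_*\le v^2/2$. By \eqref{data} and the computation \eqref{sig}, the first term is at most $CA$.

Second, $(\cQ_*-b'\cE_*)(W)=b'h(\sigma_b)-b'^3/6$. By \eqref{dpot} and \eqref{potb}, $\int h(\sigma_b)\,dx\le C$. So the second term is at most $C$.

Third, $|\cQ_*|+|\rho vP_*|\le CA(v^2/2+h)=-CA\varphi_x$, and
\[
-\iint\frac{\varphi_x}{r^3}\,dr\,dx=-\Big[\int_{b(x)}^\infty\frac{\varphi}{r^3}\,dr\Big]_{x_0}^{x_*}-\int_{x_0}^{x_*}\frac{\varphi(x,b(x))\,b'}{b^3}\,dx\le C .
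\]
Here we used \eqref{potb} and $4\theta/(1+\theta)<2$. This proves \eqref{diss}.

Combining \eqref{sum} and \eqref{diss} with $T_{k_*}>Z(x_{k_*})$, we obtain
\[
Z_*\le C_2+C_2\Big(\frac1{\varepsilon\Lambda}+\varepsilon\Big)Z_* ,
\]
where $C_2$ does not depend on $\varepsilon$, $\Lambda$ or $Z_0$. Choose in turn
\[
\varepsilon\le\min\Big\{\frac{\mu_0}{2C_1},\frac1{4C_2}\Big\},\qquad\Lambda\ge\frac{4C_2}\varepsilon,\qquad Z_0\ge4C_2 .
\]
Then $Z_*\le\frac34Z_*$, a contradiction.
\end{proof}

\begin{theorem}\label{exist}
Let $1<\gamma<3$ and $E>0$. Let $b$ be positive and Lipschitz on $[x_0,X]$, with $b'\in BV$. There are $\tau_0,C>0$ such that, for $0\le\tau\le\tau_0$ and all data satisfying \eqref{data}, there is an entropy solution on $(x_0,X)$ with $U(x_0,\cdot)=U^0$. It satisfies \eqref{bv} and \eqref{lip}, and $U=U_\infty$ for $r\ge C$.

If $\tau=0$, and $b$ is positive on $[x_0,\infty)$ with $b'\in BV_{loc}$, then a solution exists for all $x>x_0$.
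\end{theorem}

\begin{proof}
Fix $\tau\le\tau_0$ and let $\Delta\to0$. Apply Lemma \ref{compact} to the events of Proposition \ref{key}. On these events $k_*=n$, so $x_*=X$. The constants $C_Z$ now depend only on $\gamma,b,x_0,X,E$.

The profile at $x=X$ again satisfies \eqref{data}, with a larger $E$. For $\tau=0$ we can therefore continue over successive intervals of unit length.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $K\ge K_0$ and small $\tau$, $\sigma_\infty$ is bounded. Proposition \ref{cone} gives the solution on $(0,x_0]$. Its profile at $x_0$ satisfies \eqref{data} with $E$ independent of $\tau$ and $K$. Theorem \ref{exist} continues it to $x=X$. The two pieces have the same $L^1$ trace at $x_0$, so together they form an entropy solution. This proves (i).

The bounds \eqref{bv} and \eqref{lip} and Helly's theorem give the convergence in (ii). As $\tau\to0$, the functions $I,J,V,B,\cE,\cQ$ and $PJ$ converge uniformly on bounded subsets of $\{\sigma\ge0\}$, and $\omega\to b'$ uniformly. So the limit is an entropy solution of \eqref{hsd}.

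Finally,
\[
\frac{C_p}{\tau^2}=\frac{2}{\gamma K^2}\Big(\Big(\frac{c(\sigma_b)}{c_\infty}\Big)^{\gamma/\theta}-1\Big).
\]
Since $c_\infty\to1/K$ and the wall states converge boundedly in $L^1$, (iii) follows.
\end{proof}

\end{document}
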